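# A Scaling Law for Spin Relaxation in Two-Dimensional Electron Systems with Antidots

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine analytically how a square lattice of reflecting antidots changes D'yakonov-Perel' spin relaxation. Let $a$ be the lattice spacing, $\delta$ the gap between neighboring antidots, $L$ the mean free path, and $1/\eta$ the Rashba precession length. For $L\lesssim a$ and $\eta L\le1$, we prove that the out-of-plane relaxation rate, divided by its bulk value, is within constant factors of $\min(\delta/L,\sqrt{\delta/a})+\min(1,(\eta a)^4)$ at every antidot radius. At weak coupling we prove that the decay is exponential, and obtain its rate with a relative error that is uniform in the geometry. The several-fold increase of the lifetime seen in simulations continues as a power of the gap and saturates at order $(\eta a)^{-4}$.

Spintronic devices need an electron spin polarization that survives long enough to be manipulated. In a two-dimensional electron gas (2DEG) with Rashba coupling [1], the limit is usually set by the D'yakonov-Perel' (DP) mechanism [2]. Lateral confinement can slow this mechanism, as was shown for narrow channels [3,4].

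Pershin and Privman [5] proposed an antidot lattice for this purpose. Their Monte Carlo simulation gave a several-fold increase of the relaxation time, roughly exponential in the antidot radius $r$ for $0.1<r/a<0.35$. They left its quantitative description open. Neighboring problems are better understood. In homogeneous conductors the classical DP rate is proportional to the diffusion coefficient [6]. In a small closed dot a gauge transformation removes the leading order and leaves rates of fourth and sixth order in the coupling [7]. Ballistic dots have been simulated [8], and the diffusive disk has been solved exactly [9]. Recently, long-lived spin patterns in grids of narrow channels were found from the spin diffusion equation [10]. That equation fails in constrictions shorter than the mean free path, and we know of no result that connects the open and closed regimes of an antidot lattice. In this work we connect them, starting from the kinetic equation, with estimates that remain uniform as the antidots touch.

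We consider the system of [5]. Electrons move with speed $v$ among specularly reflecting disks of radius $r<a/2$, centered on a square lattice. We take bulk scattering to be elastic and isotropic, at Poisson rate $1/\tau_p=v/L$. The unit cell is the square $|x_1|,|x_2|\le a/2$ with the antidots at its corners. Its free area is $A=a^2-\pi r^2$, and it is joined to its neighbors by four necks of width $\delta=a-2r$. The position $\mathbf x$ is always measured from the center of the current cell. Brackets $\langle\cdot\rangle$ denote the uniform average over position and direction of motion, and $\|f\|^2=\langle|f|^2\rangle$.

The spin precesses with angular frequency $\eta\,\mathbf v\times\hat z$. Let $P$ be the average over directions, and $Q=1-P$. Let $T$ be the time derivative along billiard trajectories. It acts on periodic functions that are continuous along trajectories, including at reflections. The spin density $f(\mathbf x,\mathbf v,t)$ obeys

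$$\partial_tf=-Kf-Qf/\tau_p,\qquad Kf=\big(Tf_\parallel+\eta\mathbf vf_z,\;Tf_z-\eta\mathbf v\cdot f_\parallel\big).\qquad(1)$$

Both $T$ and $K$ are skew-adjoint. We start from a uniform polarization $f=e$, with $e=\hat z$ or $\hat x$, and put $S_e(t)=\langle e\cdot f\rangle$. Define

$$\tau_e=\int_0^\infty S_e\,dt,\qquad G[b]=\int_0^\infty\langle b(0)\cdot b(t)\rangle\,dt,\qquad D=G[v_1].\qquad(2)$$

The integrals are limits of Laplace transforms, and $b$ is an observable of the orbital motion that is odd in $\mathbf v$. Thus $D$ is the diffusion coefficient in the lattice. Without antidots, $\tau_z$ equals $\tau_0=1/(\eta^2vL)$.

Our main results are Eqs. (3)-(9). We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Fix any $\Lambda>0$. For all $L\le\Lambda a$, $0<\eta L\le1$ and $0\le r<a/2$,

$$\frac{\tau_0}{\tau_z}\asymp g+\min\{1,(\eta a)^4\},\quad\frac{\tau_0}{\tau_x}\asymp g+\min\{1,(\eta a)^2\},\quad g=\min\Big\{\frac\delta L,\sqrt{\frac\delta a}\Big\}.\qquad(3)$$

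The constants depend only on $\Lambda$.

At weak coupling we can be more precise. If $\epsilon=\eta(a+L)$ is below an absolute constant $\epsilon_0$, then

$$S_e(t)=e^{-t/\tau_e}+O(\epsilon^2),\qquad(4)$$

$$1/\tau_z=\big(1+O(\epsilon^2)\big)\,\eta^2\,G\big[(1-\tfrac12\eta^2|\mathbf x|^2)\mathbf v\big].\qquad(5)$$

The errors are uniform in $t$, $r/a$ and $L/a$, with no restriction on $L/a$. By (4), $\tau_z$ is the time that an exponential fit measures. The familiar formula $1/\tau_z=2\eta^2D$ omits the term $\eta^2|\mathbf x|^2$ in (5), and fails by an unbounded factor as the gaps close.

The prefactors can be found for narrow gaps. Let $L\le\Lambda a$, $\delta/a\to0$ and $(\eta a)^4/g\to0$. Then

$$\frac{\tau_z}{\tau_0}\sim\frac{\pi(4-\pi)}{4\sqrt2}\sqrt{\frac a\delta}\qquad\text{if }a\delta/L^2\to\infty,\qquad(6)$$

$$\frac{\tau_z}{\tau_0}\sim\vartheta\,\frac{\pi(4-\pi)}8\,\frac L\delta\qquad\text{if }a\delta/L^2\to0.\qquad(7)$$

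Here $\tanh(a/2L)\le\vartheta\le\coth(a/2L)$, so $\vartheta$ is within 1.4% of unity for $a\ge5L$. In a ballistic lattice, with $0<r/a<1/2$ fixed, $L/a\to\infty$ and $\epsilon\le\epsilon_0$,

$$\frac{\tau_z}{\tau_0}\asymp\frac{L/a}{\ln(L/a)},\qquad(8)$$

with constants depending on $r/a$. Finally, $\tau_z\ge\tau_0$ for all parameters, and

$$\sqrt{\frac{\tau_0}{\tau_z}}\le\frac{(1+\eta L)\sqrt{2\bar D/vL}+\eta^2\sqrt{\langle|\mathbf x|^4\rangle/18}}{1-\eta^2\langle|\mathbf x|^2\rangle/2},\qquad\bar D=\frac{v\delta a^2}{\pi A}\coth\frac a{2L},\qquad(9)$$

whenever the denominator is positive.

Let us derive these results, in units $a=v=1$ and with $\Gamma_e=1/\tau_e$. We begin with a variational principle of the even-parity type used in neutron transport [11]. The Laplace transform of $f$ solves $(\lambda+K+Q/L)\hat f=e$. Split $\hat f=u+w$ into parts even and odd in $\mathbf v$. Since $K$ exchanges parities and $Qw=w$, we have $w=-Ku/(\lambda+1/L)$. The remaining equation for $u$ is self-adjoint and positive, so

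$$\langle e\cdot\hat f\rangle=\max_u\Big\{2\langle e\cdot u\rangle-\lambda\|u\|^2-\frac{\|Qu\|^2}L-\frac{\|Ku\|^2}{\lambda+1/L}\Big\}.$$

As $\lambda\to0$, the subtracted quadratic form tends to the form $E(u)$ below, and it is never smaller than $E(u)/(1+\lambda L)$. Hence

$$\Gamma_e=\inf_{\langle e\cdot u\rangle=1}E(u),\qquad E(u)=\|Qu\|^2/L+L\|Ku\|^2.\qquad(10)$$

An odd part of $u$ only adds to $E$. The trial function $u=e$ gives $\Gamma_e\le\eta^2L$. Without antidots $K^*K\hat z=\eta^2\hat z$, so $u=\hat z$ is then optimal. This proves $\tau_z\ge\tau_0$, for reflecting antidots of any shape. The same elimination with $\eta=0$ and an odd source $b$ gives

$$G[b]=\inf_\chi\big\{\|Q\chi\|^2/L+L\|T\chi+b\|^2\big\}.\qquad(11)$$

Thus $\sqrt G$ is a seminorm, and $G[b]\le L\|b\|^2$. If $PTw=0$, then $\langle v_1w\rangle=\langle(T\chi+v_1)w\rangle+\langle Q\chi\,Tw\rangle$, and the Cauchy-Schwarz inequality yields

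$$D\ge\langle v_1w\rangle^2/N(w),\qquad N(w)=\|w\|^2/L+L\|Tw\|^2.\qquad(12)$$

Next we need a Poincaré inequality that survives when the cell develops cusps. As in [12], we obtain it by solving a divergence equation. Let $\xi$ be the distance to the boundary of the square. We claim that every $\sigma(\mathbf x)$ of zero mean equals $\operatorname{div}\mathbf j$ for a field that is tangent to the antidots, vanishes on the necks, and satisfies

$$\|\mathbf j\|+\|\nabla\mathbf j\|\lesssim\|\sigma\|,\qquad\|\mathbf j\|\lesssim\delta^{-1/4}\langle|\sigma|\rangle+\|(\delta+\xi)\sigma\|,\qquad(13)$$

with absolute constants. We use Bogovskii's theorem [13]. If a domain of diameter $\ell$ is star-shaped with respect to a disk of radius at least $c\ell$, then any $\sigma$ of zero mean is the divergence of a field vanishing on the boundary, with $\|\mathbf j\|/\ell+\|\nabla\mathbf j\|\le C(c)\|\sigma\|$. The cell is star-shaped with respect to the central disk of radius $\delta/2$, which settles $r\le0.4$.

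For $r>0.4$, divide the cell into a core, $\xi\ge1/4$, and four horns, $0<\xi<1/4$, $|y|<h(\xi)$. Here $y$ is the transverse coordinate and $h=\frac12-\sqrt{r^2-\xi^2}$. The core is star-shaped with respect to a fixed disk. In a horn, the field $\mathbf k=(1,yh'/h)$ is bounded and tangent to the walls, and

$$h\asymp\delta+\xi^2,\quad0\le h'\lesssim\xi,\quad|y(h'/h)'|\lesssim1,\quad\operatorname{div}\mathbf k=h'/h\lesssim1/\xi.\qquad(14)$$

Let $\bar\sigma(\xi)$ be the mean of $\sigma$ over a cross section, and $J=h^{-1}\int_0^\xi h\bar\sigma$. Then $\operatorname{div}(J\mathbf k)=\bar\sigma$. Since $h$ increases, $\sqrt h\,|J|\le\int_0^\xi\sqrt h\,|\bar\sigma|$, and Hardy's inequality gives $\|J/\xi\|\le2\|\sigma\|$. Therefore $\|\nabla(J\mathbf k)\|\lesssim\|\sigma\|$. Also,

$$\|J\mathbf k\|^2\lesssim\langle|\sigma|\rangle^2\int d\xi/h\lesssim\delta^{-1/2}\langle|\sigma|\rangle^2.$$

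Continue the field a short way into the core as $J(1/4)\mathbf k$ times a fixed cutoff, noting that $|J(1/4)|\lesssim\langle|\sigma|\rangle$. The remaining source has zero mean on every cross section of a horn, and hence also in the core. Cut the horns into uniformly star-shaped slices of length comparable to $h$. Applying Bogovskii's theorem to each slice and to the core proves (13).

For any periodic field $\mathbf j$ tangent to the antidots, $\mathbf v\cdot\mathbf j$ is unchanged by reflections, and $PT(\mathbf v\cdot\mathbf j)=\frac12\operatorname{div}\mathbf j$. Skew-adjointness of $T$ then gives

$$|\langle f\operatorname{div}\mathbf j\rangle|\le2\|\mathbf j\|\,\|Tf\|+2\|\nabla\mathbf j\|\,\|Qf\|.\qquad(15)$$

Taking $\sigma=Pf-\langle f\rangle$ in (13), we obtain, uniformly in $r$,

$$\|f-\langle f\rangle\|\lesssim\|Qf\|+\|Tf\|.\qquad(16)$$

Because $\mathbf j$ vanishes on the necks, (16) remains valid when $x_i$ is added to $f$, with $Tx_i=v_i$.

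We now show why relaxation cannot be suppressed completely. The reason is that the Rashba rotations for different directions do not commute [7,14]. Write $K=v_i\mathcal D_i$, where $\mathcal D_iu=\partial_iu+\eta(\hat x_iu_z-\hat zu_i)$, and put $s=Pu$. Away from the antidots, in the sense of distributions,

$$H_i\equiv\mathcal D_is=2P(v_iKu)-2\mathcal D_kP(v_iv_kQu).\qquad(17)$$

Let $H_{i\alpha}$ be the $\alpha$ component of $H_i$. Direct substitution gives

$$\eta^2s_2=\partial_2H_{11}-\partial_1H_{21}-\eta H_{2z},\qquad\eta s_z=H_{22}-\partial_2s_2,\qquad(18)$$

and likewise with 1 and 2 exchanged. Take a disk $B$ of radius $\rho\le1/\eta$ in the free region. Let $\bar s$ be the average of $s$ against a fixed smooth bump scaled to $B$, and let $Z$ be the root mean square of $\rho|Ku|+|Qu|$ over $B$. Insert (17) into (18) and move all derivatives onto the bump. The result is

$$|\bar s_\parallel|\lesssim(\eta\rho)^{-2}Z,\qquad|\bar s_z|\lesssim(\eta\rho)^{-3}Z.\qquad(19)$$

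Suppose that $\epsilon$ is small. By convexity and the mirror symmetries of the cell, we may restrict (10) to even $u$ with $\langle u\rangle=e$. If $E(u)\le2\eta^2L$, then (16) gives $\|u-e\|\lesssim\epsilon+\eta\|u\|$, and so $\|u-e\|\lesssim\epsilon$. Minimizing sequences are therefore bounded, and a minimizer exists. The central disk of radius $1/5$ is always free, and on it $\bar s=e+O(\epsilon)$ and $Z^2\lesssim(1+L)^2E/L$. Thus (19) implies

$$\Gamma_z\gtrsim\frac{\eta^6L}{(1+L)^2},\qquad\Gamma_x\gtrsim\frac{\eta^4L}{(1+L)^2}.\qquad(20)$$

The minimizer also gives the exponential decay. Its Euler-Lagrange equation says that $(K+Q/L)(u-LKu)=\Gamma_ee$. Put $q=u-LKu-e$, so that $\|q\|\lesssim\epsilon$ and $\langle e\cdot q\rangle=0$. Let $U_t$ be the contraction semigroup of (1). Integrating $\frac d{dt}U_t(e+q)=-\Gamma_eU_te$ gives

$$U_te-e^{-\Gamma_et}e=e^{-\Gamma_et}q-U_tq+\Gamma_e\int_0^te^{-\Gamma_e(t-t')}U_{t'}q\,dt'.\qquad(21)$$

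The right side has norm at most $3\|q\|$. Velocity reversal turns $U_t$ into its adjoint, so the same bound holds for $U_t^*e-e^{-\Gamma_et}e$. Hence $|\langle e\cdot U_tq\rangle|\le3\|q\|^2$ at all times. Projecting (21) on $e$ proves (4).

To prove (5), let $m=1-\eta^2|\mathbf x|^2/2$, which is continuous across the necks. Write $u=(\eta\chi,\,m+\phi)/\langle m\rangle$, where the vector $\chi$ and the scalar $\phi$ have zero mean. Then

$$\langle m\rangle Ku=\big(\eta(T\chi+m\mathbf v)+\eta\mathbf v\phi,\;T\phi-\eta^2\mathbf v\cdot(\chi+\mathbf x)\big).\qquad(22)$$

Define

$$F=\eta^2\big(\|Q\chi\|^2/L+L\|T\chi+m\mathbf v\|^2\big),\qquad\Phi=\|Q\phi\|^2/L+L\|T\phi\|^2.$$

By (16),

$$\eta\sqrt L\,\|\phi\|\lesssim\epsilon\sqrt\Phi,\qquad\eta^2\sqrt L\,\|\chi+\mathbf x\|\lesssim\epsilon\sqrt F+\eta^4\sqrt L\lesssim\epsilon(\sqrt F+\sqrt E),$$

where the last step uses (20) and $E\ge\Gamma_z$. Expanding the squares in (22), we find

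$$\langle m\rangle^2E\ge F+\Phi-C\epsilon\sqrt\Phi\,(\sqrt F+\sqrt E)\ge F-C'\epsilon^2(F+E).$$

For $\phi=0$ we also have $\langle m\rangle^2E\le F+C\epsilon^2(F+E)$. Since $\langle m\rangle=1+O(\epsilon^2)$ and $\inf F=\eta^2G[m\mathbf v]$, this proves (5).

We turn to (3), and assume $L\le\Lambda$. The seminorm property gives $\sqrt{G[m\mathbf v]}=\sqrt{2D}+O(\eta^2\sqrt L)$. Together with (5) and (20), this proves the first of the estimates

$$\Gamma_z\asymp\eta^2D+\eta^6L,\qquad\Gamma_x\asymp\eta^2D+\eta^4L\qquad(\epsilon\le\epsilon_0).\qquad(23)$$

For the second, take a near-minimizer $\chi$ of (11) for $b=v_1$, with zero mean. By (16), $\|\chi\|\lesssim1$, and the trial function $u=(1,0,-\eta\chi)$ gives the upper bound. Conversely, let $u$ minimize (10) for $e=\hat x$, and put $\chi=-u_z/\eta$. Then

$$\eta(T\chi+v_1)=-(Ku)_z-\eta\mathbf v\cdot(u_\parallel-\hat x).$$

So $\eta^2D\lesssim\Gamma_x+\eta^4L$, and (20) completes the lower bound.

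For $\epsilon>\epsilon_0$ the right sides of (3) are of order one, and we must show that $\Gamma_e\gtrsim\eta^2L$. Put $\rho=c/\eta$, with $c$ a small constant such that $6\sqrt\rho<1/4$. On a free disk $B$ of radius $\rho$, Bogovskii's theorem and (15) give

$$\|u-\bar s\|_B\lesssim\|Qu\|_B+\rho\|Ku\|_B+c\|u\|_B.$$

Bound $\bar s$ by (19), and absorb the last term by taking $c$ small. Let $d$ be the distance to the nearest antidot. Covering the region $d\ge\rho$ by such disks with bounded overlap, we obtain $\|u\|_{d\ge\rho}\lesssim\|Qu\|+\rho\|Ku\|$.

For the remaining layer we construct a tangent field with $\operatorname{div}\mathbf j\ge1$ on $d<\rho$, $|\nabla\mathbf j|\lesssim1$ and $\|\mathbf j\|\lesssim\rho$. Let $\psi=\min(d,2\rho-d)_+$. If $\delta\ge4\rho$, take $\mathbf j=\psi\nabla d$. Otherwise the collars $d<2\rho$ of different antidots overlap, but only in the horns, at $\xi<\xi_0=2\sqrt\rho$. In that case take

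$$\mathbf j=3\zeta\psi\nabla d+\min(\xi,\,6\xi_0-2\xi)_+\,\mathbf k,$$

where $\zeta(\xi)$ rises linearly from 0 at $\xi_0$ to 1 at $2\xi_0$. On $d<\rho$ the first term has divergence at least $3\zeta$, because $\partial_\xi d\ge0$. The second has divergence at least 1 for $\xi<2\xi_0$, and at least $-2$ beyond. The norm bounds follow from (14). Now apply (15) to $|u|$, using $|T|u||\le|Ku|$ and $\|Q|u|\|\le\|Qu\|$. Adding the two regions gives

$$1\le\langle|u|\rangle\lesssim\|Qu\|+\|Ku\|/\eta\le(1+\eta L)\sqrt{E/(\eta^2L)},$$

which is the required bound when $\eta L\le1$.

It remains to estimate $D$. We first treat the necks as Ohmic resistors, following Keller's idea for the Laplace equation [15]. Let $W(x_1)$ be the free width of the cell, and $R=\int dx_1/W$. Then $R\asymp\delta^{-1/2}$, and $R\sim\pi/\sqrt{2\delta}$ as $\delta\to0$. In (11), choose $\chi(x_1)$ with $1+\chi'=1/(RW)$.

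In (12), choose $w=\mathbf v\cdot\mathbf j$, with $\mathbf j$ a divergence-free tangent field of unit flux along $x_1$. For $r\le0.4$, use a fixed parallel flow in the corridor $|x_2|<0.1$. For $r>0.4$, use $\pm\mathbf k/2h$ in the two horns on the $x_1$ axis. Its stream function $y/2h$ extends through the core with bounded second derivatives, and equals $\pm1/2$ on the antidots and in the other two horns. We have $\langle v_1w\rangle=1/2A$, $\|w\|^2=(R+O(1))/2A$, and $\|Tw\|^2\lesssim\int d\xi/h^2\lesssim\delta^{-3/2}$. The two choices give

$$\frac L{2AR}\,\frac1{1+C\sqrt\delta+CL^2/\delta}\le D\le\frac L{2AR}.\qquad(24)$$

For $\delta\ll L^2$ the necks act as ballistic contacts, as in the estimates of Sharvin and of Machta and Zwanzig [16]. Consider a billiard trajectory that crosses the neck $x_1=-1/2$ at $t=0$ with $v_1>0$. Until $t=1/2$ it can hit only the two antidots of that neck, and each reflection increases $v_1$. By time reversal, successive crossings of the necks $x_1=\pm1/2$ are at least unit time apart. Their equilibrium rate is $\kappa=2\delta/\pi A$. At phase points whose time from a crossing satisfies $|t|<1/2$, define

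$$p=\frac{\sinh[(1/2-|t|)/L]}{\sinh(1/2L)},$$

and put $p=0$ elsewhere. Integration along trajectories gives $N(p)=2\kappa\coth(1/2L)$. With $Y_1=\frac12p\operatorname{sgn}x_1$, the function $\chi=Y_1-x_1$ is continuous across the necks. Then (11) gives $D\le N(p)/4=\bar D$, for every $L$.

For the lower bound, let $w_0=p\operatorname{sgn}v_1$. Apply (13) to $\sigma=-2PTw_0$, and put $w=w_0+\mathbf v\cdot\mathbf j$. Then $PTw=0$, and integration by parts against $x_1$ gives $\langle v_1w\rangle=\kappa$. Since $\langle|\sigma|\rangle\lesssim\delta\lesssim L$,

$$N(\mathbf v\cdot\mathbf j)\lesssim\delta^{3/2}/L+L\|(1+\xi/L)PTw_0\|^2.\qquad(25)$$

We show that this is $o(\delta)$ as $\delta/L^2\to0$. This is clear for the first term. Without $P$, the second would be $O(\delta)$, because $\xi\le|t|$ and $|Tw_0|\lesssim e^{-|t|/L}/L$. The extra gain comes from collimation in the horn. The bounded quantity $\mathbf v\cdot\mathbf k$ is continuous at reflections, and by (14) its time derivative is $v_2^2h'/h+O(v_1)$. Since $v_2^2$ does not increase and $dt\ge d\xi$, integration from the neck gives

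$$v_2^2\,\ln[h(\xi)/h(0)]\lesssim1.\qquad(26)$$

Fix a small $\beta>0$. Points with $|t|<\beta L$, or with $|v_1|<\beta$ at the crossing, contribute $O(\beta\delta)$ to (25). All other points have passed $\xi=\beta^2L$, so $|v_2|=o(1)$ by (26). On functions supported in so narrow a range of directions, $P$ has norm $o(1)$. Letting $\beta\to0$ proves the claim. Since $N(w_0)=N(p)$, (12) now gives

$$(1-o(1))\,\frac\delta{\pi A}\tanh\frac1{2L}\le D\le\frac\delta{\pi A}\coth\frac1{2L},\qquad(27)$$

uniformly in $L\le\Lambda$. Equations (24) and (27) show that $D\asymp Lg$, which with (23) completes the proof of (3). If $\eta^4/g\to0$, then (5) reduces to $\tau_z/\tau_0\sim L/2D$. Since $A\to1-\pi/4$, the same two equations give (6) and (7).

The explicit bound (9) follows from one trial function. Define $Y_2$ like $Y_1$, using the other pair of necks, and write $\operatorname{sinc}z=\sin z/z$. Take $u=u_0+u_1$, where

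$$u_0=\big(-\eta\mathbf x\operatorname{sinc}\eta|\mathbf x|,\ \cos\eta|\mathbf x|\big),\qquad u_1=\big(\eta\mathbf Y\operatorname{sinc}\eta|\mathbf x|,\ 0\big).$$

The first term is the radial spin helix of [17]. The second cancels its jumps at the necks, so derivatives can be computed inside the cell. There $Qu_0=0$, and

$$|Ku_0|=\eta\,\big|\cos\eta|\mathbf x|-\operatorname{sinc}\eta|\mathbf x|\big|\,|v_\theta|\le\eta^3|\mathbf x|^2|v_\theta|/3,$$

where $v_\theta$ is the azimuthal velocity. Hence $E(u_0)\le\eta^6L\langle|\mathbf x|^4\rangle/18$. Using $\operatorname{sinc}^2+(\operatorname{sinc}')^2\le1$ and $N(\mathbf Y)=2\bar D$, we also find

$$\sqrt{E(u_1)}\le\eta\sqrt{2\bar D}+\eta^2\sqrt L\,\|\mathbf Y\|\le\eta(1+\eta L)\sqrt{2\bar D}.$$

The triangle inequality and division by $\langle u_z\rangle\ge1-\eta^2\langle|\mathbf x|^2\rangle/2$ give (9).

Only the ballistic law (8) uses the chaotic character of the motion. Let $\Delta(t)$ be the displacement along $x_1$ without bulk scattering. The elimination that led to (11), now without bulk scattering and with $\lambda=1/L$, gives

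$$D_0\equiv\inf_\chi\big\{\|\chi\|^2/L+L\|T\chi+v_1\|^2\big\}=\frac1{2L^2}\int_0^\infty e^{-t/L}\langle\Delta(t)^2\rangle\,dt.$$

Near-minimizers of (11) have $\|T\chi\|\lesssim1$, so (16) implies $D\le D_0\lesssim D+1/L$. We use two theorems on the periodic Lorentz gas with infinite horizon. First, $\Delta(t)/\sqrt{t\ln t}$ converges in law to a nondegenerate Gaussian [18], so $\langle\Delta^2\rangle\gtrsim t\ln t$ by Fatou's lemma. Second, flow correlations of smooth observables supported away from the scatterers are $O(1/t)$ [19]. Apply this to $\mathbf v\cdot\nabla X$, where $X$ is smooth and constant near each antidot, and $X-x_1$ is periodic. The time integral of this observable is $\Delta+O(1)$, so $\langle\Delta^2\rangle\lesssim t\ln t$. Thus $D\asymp\ln L$. Since $\eta^4L\ll D$, Eq. (5) gives (8).

Let us compare with the simulations. In the window $0.1<r/a<0.35$, Eq. (3) gives an enhancement of order one, and we do not dispute the exponential of [5] as a fit there. At larger radii the growth follows the powers (6) and (7), and then saturates. As $\delta\to0$, direct integration gives

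$$\langle|\mathbf x|^2\rangle\to\frac{1/2-5\pi/32}{1-\pi/4}\,a^2\approx0.0425\,a^2,\qquad\langle|\mathbf x|^4\rangle\to\frac{59/144-25\pi/192}{1-\pi/4}\,a^4\approx0.00308\,a^4.$$

For the coupling $\eta L=0.2$ used in [5] and $a=5L$, Eq. (9) therefore guarantees a limiting enhancement above 5500.

These are statements about the semiclassical model. In a sample, gaps below the Fermi wavelength require a quantum treatment, and other relaxation mechanisms eventually take over. We have not evaluated the constants in (3) and (8), and we have not treated rough antidots. The joint limit $L/a\to\infty$, $\delta/a\to0$ is covered only by (4), (5) and (9).

Equation (3) has three consequences for gate-defined devices. First, for $\eta a<1$, closing the necks tunes $\tau_z$ over a range of order $(\eta a)^{-4}$, and no choice of radius gives a larger order. Second, the ratio $\tau_z/\tau_x$ grows at the same time from order one to order $(\eta a)^{-2}$, so out-of-plane polarization is the one to store. Third, $D\tau_z\lesssim\eta^{-2}$ throughout the range of (3). Circular antidots therefore cannot increase the length $\sqrt{D\tau_z}$ by more than a constant factor.

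In conclusion, we obtained the dependence of the DP relaxation time on the radius and spacing of an antidot lattice from the kinetic equation. The rate is, within constant factors, the sum of two contributions. One comes from transport through the necks, which is Ohmic or ballistic according to whether $\sqrt{a\delta}$ is larger or smaller than the mean free path. The other comes from noncommuting spin rotations within a single cell, and it sets the longest lifetime that the lattice can provide.

[1] Yu. A. Bychkov and E. I. Rashba, JETP Lett. **39**, 78 (1984).

[2] M. I. D'yakonov and V. I. Perel', Sov. Phys. Solid State **13**, 3023 (1972).

[3] A. A. Kiselev and K. W. Kim, Phys. Rev. B **61**, 13115 (2000).

[4] A. G. Mal'shukov and K. A. Chao, Phys. Rev. B **61**, R2413 (2000).

[5] Yu. V. Pershin and V. Privman, arXiv:cond-mat/0309513.

[6] See, e.g., I. S. Lyubinskiy and V. Yu. Kachorovskii, arXiv:cond-mat/0404391; B. I. Shklovskii, arXiv:cond-mat/0602221.

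[7] I. L. Aleiner and V. I. Fal'ko, Phys. Rev. Lett. **87**, 256801 (2001).

[8] C.-H. Chang, A. G. Mal'shukov and K. A. Chao, arXiv:cond-mat/0405212.

[9] V. A. Slipko and Yu. V. Pershin, arXiv:1106.2989.

[10] A. V. Poshakinskiy, arXiv:2502.06745; arXiv:2611.35842.

[11] V. S. Vladimirov, Trudy Mat. Inst. Steklov **61** (1961).

[12] H. Dietert, F. Hérau, H. Hutridurga and C. Mouhot, *Quantitative geometric control in linear kinetic theory* (2022).

[13] M. E. Bogovskii, Sov. Math. Dokl. **20**, 1094 (1979); G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier-Stokes Equations*, 2nd ed. (Springer, 2011), Sec. III.3.

[14] I. V. Tokatly and E. Ya. Sherman, Ann. Phys. **325**, 1104 (2010).

[15] J. B. Keller, J. Appl. Phys. **34**, 991 (1963).

[16] Yu. V. Sharvin, Sov. Phys. JETP **21**, 655 (1965); J. Machta and R. Zwanzig, Phys. Rev. Lett. **50**, 1959 (1983).

[17] Yu. V. Pershin and V. A. Slipko, arXiv:1007.0853.

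[18] D. Szász and T. Varjú, J. Stat. Phys. **129**, 59 (2007); D. I. Dolgopyat and N. I. Chernov, Russ. Math. Surv. **64**, 651 (2009).

[19] P. Bálint, O. Butterley and I. Melbourne, Commun. Math. Phys. **368**, 55 (2019).
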